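\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\sphere}{\widehat{\mathbb{C}}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\half}{\mathbb{H}}
\newcommand{\vp}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\ba}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\da}{\delta}
\newcommand{\sm}{\setminus}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Extending isotopies by a formula]{Extending Isotopies of Planar Continua by a Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Oversteegen and Tymchatyn that an isotopy
of a planar continuum, starting at the identity, extends to an isotopy of the plane.
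A branch of the logarithm determines how the external angles of each complementary
domain move. A one-line formula carries this motion into the domain, and a cross-ratio
estimate shows that the result is continuous. No equidistant sets, laminations or
Gehring--Hayman inequality are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sphere=\complex\cup\{\infty\}$ be the Riemann sphere, $\disk$ the open unit disk,
$S^1$ its boundary and $\half$ the upper half-plane. An \emph{isotopy} of a continuum
$Z\subset\complex$ is a continuous map $h:Z\times[0,1]\to\complex$ such that every
$h^t=h(\cdot,t)$ is one-to-one. Oversteegen and Tymchatyn \cite{OT} proved that if
$h^0=\id_Z$, then $h$ extends to a continuous family of homeomorphisms of $\complex$
which starts at the identity. We give a short proof of this result (Theorem~\ref{main}).

Some hypothesis on $Z$ is necessary: Fabel \cite{F} found an isotopy of a convergent
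sequence which does not extend. Holomorphic motions, in contrast, extend from any set
\cite{S}. The proof in \cite{OT} follows accessible points by means of equidistant sets.
It shows that short crosscuts remain short, using the Gehring--Hayman inequality, and then
extends $h$ over the leaves and gaps of a lamination obtained from the Kulkarni--Pinkall
partition. Hoehn, Oversteegen and Tymchatyn \cite{HOT} simplified some of the steps and
also treated uniformly perfect compacta, which we do not consider. They use the same
three tools, together with a continuous choice of midpoints of paths.

The present proof uses none of these. As in \cite{OT}, we first construct for each
complementary domain an isotopy $\al^t$ of its circle of angles
(Sections~\ref{Slift} and~\ref{Sangles}). Here $\al^t(a)$ is simply the place where an
integer-valued function, the difference of two logarithms divided by $2\pi i$, jumps.
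Next we identify the domain with $\half$, so that $\al^t$ becomes a homeomorphism $\ba$
of $\real$, and extend it by
\begin{equation}\label{formula}
E_\ba(p+iq)=\ba(p)+i\bigl(\ba(p)-\ba(p-q)\bigr).
\end{equation}
Continuity at $Z$ follows, for all domains at once, from the fact that short crosscuts
near different points of $Z$ cannot have linked angles, even if they are taken at
different times (Sections~\ref{Slink} and~\ref{Sextend}).

Besides the angle isotopy, we take from \cite{OT} the idea of lifting $h$ by the
exponential map centered at an accessible point, and the idea that the lifts keep their
order. Lemma~\ref{unlinked} is a counterpart of the parity argument in
\cite[Section~6]{OT}. Formula \eqref{formula} is a variant, recorded in \cite{BGMO}, of an
extension of Norton and Sullivan \cite{NS}. Lemma~\ref{short} is a standard length--area
argument (compare \cite[Chapters 2 and 4]{P}). Apart from basic plane topology and
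complex analysis, we rely only on the three classical theorems stated in
Section~\ref{Sprelim}.

Throughout, $h$ is an isotopy of $Z$ with $h^0=\id_Z$, and we write $x^t=h^t(x)$ and
$Z^t=h^t(Z)$. We assume that $Z$ has more than one point, since otherwise translations
extend $h$. A \emph{complementary domain} of $Z^t$ is a component of $\sphere\sm Z^t$;
it is conformally a disk. The open ball with center $z$ and radius $r$ is $B(z,r)$.
A sequence of sets \emph{converges to a point} if each neighborhood of the point contains
all but finitely many of them.

\section{Preliminaries}\label{Sprelim}

For the first theorem see \cite{E} or \cite[Chapter~10]{K}, and for the other two see
\cite[Chapters 1 and 2]{P}.

\begin{thm}[Borsuk, Eilenberg]\label{BE}
Let $K\subset\sphere$ be compact and non-empty.
\begin{enumerate}
\item Points $p,p'\in\complex\sm K$ lie in the same component of $\sphere\sm K$ if and
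only if the map $(z-p)/(z-p')$ from $K$ to $\complex\sm\{0\}$ is null-homotopic.
\item Suppose $K\subset\complex$, and choose one point $p$ in each bounded component of
$\complex\sm K$. Then the classes of the maps $z-p$ form a basis of the multiplicative
abelian group of homotopy classes of maps $K\to\complex\sm\{0\}$.
\end{enumerate}
\end{thm}

\begin{thm}[Carath\'eodory]\label{kernel}
Let $\vp_n,\vp$ map $\disk$ conformally onto $V_n,V\subset\complex$, fixing $0$ with
positive derivative. Suppose that each compact subset of $V$ lies in $V_n$ for large $n$,
and that each point of $\partial V$ is a limit of points $z_n\notin V_n$. Then
$\vp_n\to\vp$ and $\vp_n^{-1}\to\vp^{-1}$ locally uniformly on $\disk$ and $V$,
respectively.
\end{thm}

\begin{thm}[Fatou, Lindel\"of, F.~and M.~Riesz]\label{radial}
A conformal map $\vp:\disk\to\sphere$ has a radial limit at almost every point of $S^1$.
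Every radial limit is a non-tangential limit, and no value is the radial limit on a set of
positive measure.
\end{thm}

Given such a map $\vp$, we call real numbers $b$ \emph{angles}, and say that $b$
\emph{lands} at $w$ if $\vp$ has radial limit $w$ at $e^{ib}$. In that case the \emph{ray
from $z\in\vp(\disk)$ with angle $b$} is the image of the hyperbolic geodesic from
$\vp^{-1}(z)$ to $e^{ib}$, together with $w$. It is an arc from $z$ to $w$. By
Theorem~\ref{radial}, the angles which land outside a given finite set are dense.

\begin{lem}\label{domains}
For each $t$ there is a bijection $U\mapsto U^t$ from the complementary domains of $Z$ to
those of $Z^t$ such that $U^0=U$ and each set $\mathbf U=\{(z,t)\mid z\in U^t\}$ is open in
$\sphere\times[0,1]$. Moreover, there is a path $z(t)$ with $z(t)\in U^t$ for all $t$.
\end{lem}

\begin{proof}
For $z\notin Z^t$, let $e(z,t)$ be the homotopy class of the map $x\mapsto x^t-z$ from $Z$
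to $\complex\sm\{0\}$, and let $e(\infty,t)$ be trivial. Then $e$ is locally constant. By
Theorem~\ref{BE}(2), $e(\cdot,t)$ takes different values on different complementary
domains, and its non-trivial values form a basis $\mathcal B^t$. Expand any class $g$ in
this basis. The finitely many elements which occur belong to $\mathcal B^s$ for all $s$
near $t$, so for such $s$ we have $g\in\mathcal B^s$ if and only if $g\in\mathcal B^t$.
Hence $\mathcal B^t$ does not depend on $t$. Let $U^t$ be the domain on which $e(\cdot,t)$
has the value that $e(\cdot,0)$ has on $U$. Then $\mathbf U$ is open.

By compactness there are $0=t_0<\dots<t_m=1$ and points $z_j$ which lie in $U^t$ for all
$t\in[t_{j-1},t_j]$. A path from $z_j$ to $z_{j+1}$ in $U^{t_j}$ lies in $U^t$ for $t$ near
$t_j$. Let $z(t)$ traverse this path just after time $t_j$, for $0<j<m$, and stand still
otherwise.
\end{proof}

\begin{lem}\label{short}
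Suppose that $t_n\to t$, that $\vp_n$ maps $\disk$ conformally onto a complementary domain
$V_n$ of $Z^{t_n}$, and that $\vp_n(0)\to y^t\in Z^t$. Then every open interval contains
landing angles $b_n$ such that the rays from $\vp_n(0)$ with angle $b_n$ converge to $y^t$.
\end{lem}

\begin{proof}
Put $r_n=|\vp_n(0)-y^{t_n}|$, so that $r_n\to0$, and let $n$ be large. Let $C_\rho$ be the
circle of radius $\rho$ about $y^{t_n}$ and let $\Lambda(\rho)$ be the length of
$\vp_n^{-1}(C_\rho\cap V_n)$. By the Cauchy--Schwarz inequality,
\[
\int_{r_n}^{\sqrt{r_n}}\Lambda(\rho)^2\,\frac{d\rho}{\rho}
\le 2\pi\iint_{V_n}|(\vp_n^{-1})'|^2=2\pi^2 .
\]
So $\Lambda(\rho)\le\varepsilon_n:=2\pi/\sqrt{\log(1/r_n)}$ for some
$\rho\in(r_n,\sqrt{r_n})$. The circle $C_\rho$ meets the continuum $Z^{t_n}$, whose
diameter is bounded away from $0$. Hence every component of $\vp_n^{-1}(C_\rho\cap V_n)$
reaches $S^1$, and so lies within $\varepsilon_n$ of $S^1$. The radii which meet these
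components therefore have angular measure at most
$\varepsilon_n/(1-\varepsilon_n)\to0$. By Theorem~\ref{radial}, the given interval contains
a landing angle whose radius misses them. Its ray starts inside $C_\rho$, so it stays
within $\sqrt{r_n}$ of $y^{t_n}$.
\end{proof}

\section{Lifting the isotopy}\label{Slift}

In this section and the next we fix a complementary domain $U$ of $Z$. If $\infty\in U$,
then $\infty\in U^t$ for all $t$. Otherwise we arrange this by using the coordinate
$1/(z-z(t))$ at time $t$, where $z(t)$ is the path of Lemma~\ref{domains}.

Let $\vp^t:\disk\to U^t$ be the Riemann map with a pole of positive residue at $0$.
Theorem~\ref{kernel}, applied to $1/(\vp^t-v^t)$ for any $v\in Z$, shows that
$(\zeta,t)\mapsto(\vp^t(\zeta),t)$ is a homeomorphism of $\disk\times[0,1]$ onto
$\mathbf U$. Landing \emph{at time $t$} refers to $\vp^t$.

For $v\in Z$ the function $\zeta\,(\vp^t(\zeta)-v^t)$ is holomorphic and has no zeros in
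$\disk$. Let $G^t(\zeta,v)$ be its logarithm which is real at $\zeta=0$. For $u\in\half$
put
\[
f^t(u)=\vp^t(e^{iu}),\qquad L^t(u,v)=G^t(e^{iu},v)-iu .
\]
Then $L^t(u,v)$ is continuous in $(t,u,v)$, and
\begin{equation}\label{L}
\exp L^t(u,v)=f^t(u)-v^t,\qquad L^t(u+2\pi,v)=L^t(u,v)-2\pi i .
\end{equation}
If $b$ lands at time $t$ at a point other than $v^t$, then $L^t(\cdot,v)$ has a
non-tangential limit $L^t(b,v)$ at $b$.

Now fix an angle $a$ which lands at time $0$, say at $x$, and let $R$ be the ray from
$\infty$ with angle $a$. On the simply connected domain $\complex\sm R$, choose the branch
$\ell_a$ of $\log(z-x)$ for which
\begin{equation}\label{branch}
\ell_a(f^0(u))=L^0(u,x)\qquad\text{when } a<\re u<a+2\pi .
\end{equation}
For $y\in Z\sm\{x\}$, let $\ell^t_a(y)$ be the logarithm of $y^t-x^t$ which is continuous
in $(y,t)$ and equals $\ell_a(y)$ at $t=0$.

\begin{defn}
An angle $b$ is \emph{admissible} at time $t$ if it lands at a point $y^t\ne x^t$. Its
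\emph{level} is the integer
\[
\nu^t(a,b)=\frac{\ell_a^t(y)-L^t(b,x)}{2\pi i}.
\]
\end{defn}

By \eqref{L}, adding $2\pi$ to $b$ raises its level by one.

\begin{lem}\label{level}
If $\nu^t(a,b)=\nu^t(a,b')=0$, then $|b-b'|\le2\pi$.
\end{lem}

\begin{proof}
Since $\re\ell_a^s(y)\to-\infty$ uniformly in $s$ as $y\to x$, setting
$\ell_a^s(x)=\infty$ makes $\ell_a^s$ an isotopy of $Z$ in $\sphere$. The continua
$P^s=\ell_a^s(Z)$ and $Q^s=P^s-2\pi i$ meet only at $\infty$. Let $b,b'$ land at
$y_1^t,y_2^t$, and put $p_j^s=\ell_a^s(y_j)$ and $q_j^s=p_j^s-2\pi i$. An \emph{$s$-pair}
consists of a path $\ga$ from $p_1^s$ to $p_2^s$ in $\complex\sm Q^s$ and a path $\ga'$
from $q_1^s$ to $q_2^s$ in $\complex\sm P^s$.

The domain $\ell_a(\complex\sm R)$ is disjoint from its translate by $-2\pi i$, so there
is a $0$-pair of disjoint paths. Then there is an $s$-pair for every $s$, because the
condition in Theorem~\ref{BE}(1) is invariant under homotopy.

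Consider the intersection number of an $s$-pair, that is, the winding number of
$\ga(\sigma)-\ga'(\tau)$ about $0$ as $(\sigma,\tau)$ runs around the unit square. It does
not depend on $\ga$, since a loop which misses the continuum $Q^s\ni\infty$ has winding
number zero about $q_1^s$ and $q_2^s$. Likewise it does not depend on $\ga'$. It is locally
constant in $s$, since a small perturbation of an $s$-pair serves at all nearby times.
Hence it is zero for every $s$.

Now suppose that $b+2\pi<b'$. The semicircles in $\half$ with diameters $[b,b']$ and
$[b+2\pi,b'+2\pi]$ cross exactly once, transversally. By \eqref{L}, the holomorphic map
$L^t(\cdot,x)$ is one-to-one on $\half$ and omits $P^t\cup Q^t$. As $b$ and $b'$ have level
zero, it takes the semicircles to a $t$-pair. This pair has intersection number $\pm1$, a
contradiction.
\end{proof}

\section{Moving the external angles}\label{Sangles}

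Every admissible angle has exactly one translate of level zero modulo $2\pi$. By
Lemma~\ref{level}, the number
\[
\al^t(a)=\inf\{b\mid \nu^t(a,b)=0\}
\]
is therefore finite, and for admissible $b$,
\begin{equation}\label{step}
\begin{aligned}
\nu^t(a,b)=0&\ \Longrightarrow\ \al^t(a)\le b\le\al^t(a)+2\pi,\\
\nu^t(a,b)=0&\ \Longleftarrow\ \al^t(a)<b<\al^t(a)+2\pi .
\end{aligned}
\end{equation}
From \eqref{branch} we get $\al^0(a)=a$. Also $\ell_{a+2\pi}=\ell_a-2\pi i$, so
$\al^t(a+2\pi)=\al^t(a)+2\pi$.

\begin{lem}\label{track}
The angle $\al^t(a)$ depends continuously on $t$, and at time $t$ it lands at $x^t$.
\end{lem}

\begin{proof}
Write $\al^t=\al^t(a)$. Both assertions come from the following.

\emph{Claim.} If $t_n\to t$, $u_n\in\half$ and $L^{t_n}(u_n,x)\to\ell_a^t(y)$ for some
$y\ne x$, then $\al^{t_n}<\re u_n<\al^{t_n}+2\pi$ for large $n$.

Indeed, $f^{t_n}(u_n)\to y^t$. The diameter through $e^{iu_n}$ cuts $\disk$ into two
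halves. Precompose $\vp^{t_n}$ with an automorphism of $\disk$ which takes $0$ to
$e^{iu_n}$ and $(-1,1)$ to this diameter. Lemma~\ref{short} then gives, in each half,
geodesics from $e^{iu_n}$ whose rays converge to $y^t$. They lift to paths in $\half$ from
$u_n$ to angles $b_n^-<\re u_n<b_n^+$. These angles land at points $h^{t_n}(y_n^\pm)$ with
$y_n^\pm\to y$. Since $y^t\ne x^t$, the change of $L^{t_n}(\cdot,x)$ along the paths tends
to zero. Thus
\[
2\pi i\,\nu^{t_n}(a,b_n^\pm)=\ell_a^{t_n}(y_n^\pm)-L^{t_n}(u_n,x)+o(1)\longrightarrow0 .
\]
So $b_n^\pm$ have level zero for large $n$, and the Claim follows from \eqref{step}.

To prove continuity, let $t_n\to t$ and let $b\in(\al^t,\al^t+2\pi)$ land at $y^t\ne x^t$.
Then $L^t(b,x)=\ell_a^t(y)$, so the Claim applies to $u_n=b+iq_n$ provided that
$q_n\downarrow0$ slowly enough. Hence $b-2\pi<\al^{t_n}<b$ for large $n$. Taking $b$ near
either end of its interval shows that $\al^{t_n}\to\al^t$.

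If $\al^t$ does not land at $x^t$, then $f^t(\al^t+iq_n)\to y^t$ for some $y\in Z\sm\{x\}$
and $q_n\downarrow0$. By \eqref{L} there are integers $k_n$ such that the Claim applies to
$t_n=t$ and $u_n=\al^t+2\pi k_n+iq_n$. This gives $0<k_n<1$, which is absurd.
\end{proof}

\begin{thm}\label{angles}
The maps $\al^t$ extend to increasing homeomorphisms of $\real$ which commute with
translation by $2\pi$, such that $\al^t(a)$ is continuous in $(a,t)$ and $\al^0=\id$.
\end{thm}

\begin{proof}
If $a<a'$ land at different points, then $\al^t(a)\ne\al^t(a')$ for all $t$ by
Lemma~\ref{track}, and so $\al^t(a)<\al^t(a')$ by continuity. If they land at the same
point, insert between them an angle which lands elsewhere. Thus $\al^t$ is strictly
increasing on a dense set.

Its range is also dense. To see this, choose in any open interval angles $b<b'$ which land
at time $t$ at different points $y_1^t,y_2^t$. Apply Lemma~\ref{track} to the isotopy run
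backwards from time $t$. We get angles $b(s),b'(s)$, continuous in $s\in[0,t]$, which land
at $y_1^s,y_2^s$ and equal $b,b'$ at $s=t$. They never coincide, so $b(0)<b'(0)$. Choose
$a$ between $b(0)$ and $b'(0)$ which lands at a third point. Then $\al^s(a)$ never equals
$b(s)$ or $b'(s)$, whence $b<\al^t(a)<b'$.

So $\al^t$ extends uniquely to an increasing homeomorphism of $\real$. Joint continuity
follows from monotonicity in $a$ and continuity in $t$ for a dense set of $a$.
\end{proof}

We also regard $\al^t$ as an isotopy of $S^1=\real/2\pi\mathbb Z$.

\section{Unlinking short crosscuts}\label{Slink}

We return to the original coordinate on $\sphere$. Each complementary domain $U$ now has
its Riemann maps $\vp^t:\disk\to U^t$ and its angle isotopy $\al^t$. By a \emph{chord} of
$U^t$ with angles $b_1,b_2$ we mean the path, from one landing point to the other, formed
by two rays with these angles from a common point of $U^t$.

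\begin{lem}\label{unlinked}
For distinct $x,y\in Z$ there is $\da>0$ such that the following holds for all $U$ and
all $t$. Let $\ga\subset B(x,\da)$ be a chord of $U^0$ with angles $a_1,a_2$, and let
$\ga'\subset B(y^t,\da)$ be a chord of $U^t$ with angles $b_1,b_2$. Then the pairs
$\{\al^t(a_1),\al^t(a_2)\}$ and $\{b_1,b_2\}$ are disjoint in $S^1$ and do not separate
each other.
\end{lem}

\begin{proof}
Put $d=\frac14\min_s|x^s-y^s|$. By compactness there is $\da\in(0,d)$ such that two points
of $Z$ which are less than $\da$ apart at some time are less than $d$ apart at all times.
Let $x_1,x_2$ be the ends of $\ga$ and $y_1^t,y_2^t$ those of $\ga'$. Then
$x_j^s\in B(x^s,d)$ and $y_k^s\in B(y^s,d)$ for all $s$. In particular $x_j\ne y_k$, so the
two pairs are disjoint by Lemma~\ref{track}.

The cross-ratio
\[
[z_1,z_2,w_1,w_2]=\frac{(z_1-w_1)(z_2-w_2)}{(z_2-w_1)(z_1-w_2)}
=1+\frac{(z_1-z_2)(w_1-w_2)}{(z_2-w_1)(z_1-w_2)}
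\]
lies in $B(1,1)$ whenever $z_1,z_2\in B(x^s,d)$ and $w_1,w_2\in B(y^s,d)$. Hence, for
$z\in\ga$, $s\in[0,1]$ and $w\in\ga'$, the numbers
\[
[x_1,z,y_1,y_2],\qquad \chi^s=[x_1^s,x_2^s,y_1^s,y_2^s],\qquad [x_1^t,x_2^t,y_1^t,w]
\]
all lie in $B(1,1)$, where the principal logarithm $\Log$ is continuous. Cross-ratios are
M\"obius invariant, so we may now pass to the coordinates of Section~\ref{Slift}. For an
array $F_{jk}$ write $\Delta F_{jk}=F_{11}-F_{21}-F_{12}+F_{22}$.

The function $G^t(\cdot,x_1)-G^t(\cdot,x_2)$ gives a branch of
$\log\frac{w-x_1^t}{w-x_2^t}$ on $U^t$, whose limits at the ends of $\ga'$ are
$L^t(b_k,x_1)-L^t(b_k,x_2)$. So $\Delta L^t(b_k,x_j)$ is the increment of
$\log[x_1^t,x_2^t,y_1^t,w]$ as $w$ runs along $\ga'$. This cross-ratio moves from $1$ to
$\chi^t$ within $B(1,1)$. The same reasoning applies to $\ga$, and we obtain
\begin{equation}\label{logs}
\Delta L^t(b_k,x_j)=\Log\chi^t,\qquad \Delta L^0(a_j,y_k)=\Log\chi^0 .
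\end{equation}

Next, $L^0(a_j,v)+ia_j$ is found by continuing the logarithm of
$\zeta\,(\vp^0(\zeta)-v)$ along the radius from $0$ to $e^{ia_j}$. This makes sense for all
$v$ in the domain of $\ell_{a_j}$, and makes $L^0(a_j,v)$ a continuous logarithm of $x_j-v$
there. So $\ell_{a_j}(v)-L^0(a_j,v)$ is independent of $v$, and \eqref{logs} gives
$\Delta\ell^0_{a_j}(y_k)=\Log\chi^0$. Since $\Delta\ell^s_{a_j}(y_k)$ is a logarithm of
$\chi^s$ which is continuous in $s$, it equals $\Log\chi^s$ for all $s$. Taking $s=t$ and
using \eqref{logs} again,
\[
\Delta\nu^t(a_j,b_k)=0 .
\]

If the pairs separated each other, then after relabeling the angles and adding multiples of
$2\pi$ we would have
\[
\al^t(a_1)<b_1<\al^t(a_2)<b_2<\al^t(a_1)+2\pi .
\]
By \eqref{step}, $\nu^t(a_2,b_1)=-1$ and the other three levels are zero. So
$\Delta\nu^t(a_j,b_k)=1$, a contradiction.
\end{proof}

\section{Extending over the sphere and the plane}\label{Sextend}

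Let $\ba$ be an increasing homeomorphism of $\real$. If we identify $p+iq\in\half$ with the
pair of real numbers $p-q<p$, then the map $E_\ba$ of \eqref{formula} applies $\ba$ to both
members of the pair. So $E_\ba$ is a homeomorphism of $\half$ with inverse $E_{\ba^{-1}}$.

\begin{thm}\label{mainsphere}
The isotopy $h$ extends to a continuous family of homeomorphisms $H^t$ of $\sphere$ with
$H^0=\id$.
\end{thm}

\begin{proof}
For each complementary domain $U$ put
\[
m^t(u)=e^{i\al^t(0)}\,\frac{u-i}{u+i},\qquad \psi^t=\vp^t\circ m^t,\qquad
\ba^t=(m^t)^{-1}\circ\al^t\circ m^0 .
\]
Then $\psi^t$ maps $\half$ conformally onto $U^t$, and $\ba^t$ is an isotopy of the circle
$\real\cup\{\infty\}$ which fixes $\infty$ and starts at the identity. Define
\[
H^t=\begin{cases}
h^t&\text{on } Z,\\
\psi^t\circ E_{\ba^t}\circ(\psi^0)^{-1}&\text{on each } U.
\end{cases}
\]
Then $H^0=\id$, each $H^t$ is a bijection of $\sphere$, and $(z,t)\mapsto(H^t(z),t)$ maps
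each $U\times[0,1]$ homeomorphically onto the open set $\mathbf U$. Since $\sphere$ is
compact, it remains only to prove continuity at points of $Z\times[0,1]$.

If continuity fails, there are $t_n\to t$ and points $z_n\to x\in Z$, lying in
complementary domains $U_n$ (not necessarily distinct), such that
$w_n=H^{t_n}(z_n)\to w\ne x^t$. The point $(w,t)$ lies in no $\mathbf U$, for otherwise
$z_n$ would converge to a point of $U$. So $w=y^t$ for some $y\in Z\sm\{x\}$. Let $\da$ be
given by Lemma~\ref{unlinked} for $x$ and $y$.

Using the maps which belong to $U_n$, write $z_n=\psi_n^0(p_n+iq_n)$ and
$w_n=\psi_n^{t_n}(p_n'+iq_n')$. The points $p_n-q_n$, $p_n$, $\infty$ cut the circle of
angles of $U_n^0$ into three open arcs $I_1,I_2,I_3$. By \eqref{formula}, the angle isotopy
carries them onto the three arcs $J_1,J_2,J_3$ into which $p'_n-q'_n$, $p'_n$, $\infty$ cut
the circle of angles of $U_n^{t_n}$. Apply Lemma~\ref{short}, with $(\half,i)$ in place of
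$(\disk,0)$, to the two sequences of maps
\[
u\mapsto\psi_n^0(p_n+q_nu),\qquad u\mapsto\psi_n^{t_n}(p_n'+q_n'u)
\]
and to the fixed intervals $(-\infty,-1)$, $(-1,0)$, $(0,\infty)$. For large $n$ we obtain
three rays from $z_n$ which lie in $B(x,\da)$ and have angles $a_j\in I_j$, and three rays
from $w_n$ which lie in $B(y^{t_n},\da)$ and have angles $b_j\in J_j$.

Color the points $\al_n^{t_n}(a_j)$ red and the points $b_j$ blue. By Lemma~\ref{unlinked}
the six points are distinct, and each $J_j$ contains one of each color. Going once around
the circle, the color therefore changes at least three times, and hence at least four
times. So two red points separate two blue points, contrary to Lemma~\ref{unlinked}.
\end{proof}

\begin{thm}[Oversteegen and Tymchatyn \cite{OT}]\label{main}
Every isotopy $h$ of a continuum $Z\subset\complex$ with $h^0=\id_Z$ extends to a
continuous family of homeomorphisms of $\complex$ which starts at the identity.
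\end{thm}

\begin{proof}
Take $H$ from Theorem~\ref{mainsphere}, and let $U$ be the complementary domain containing
$\infty$. Then $c(t)=(H^t\circ\vp^0)^{-1}(\infty)$ is a path in $\disk$ with $c(0)=0$.
Choose $r$ with $\max|c|<r<1$. The map
\[
\zeta\mapsto\zeta+\max\{0,\,1-|\zeta|/r\}\,c(t)
\]
differs from the identity by a contraction, so it is a homeomorphism. It sends $0$ to
$c(t)$ and is the identity for $|\zeta|\ge r$. Conjugate it by $\vp^0$ and extend by the
identity to get an isotopy $K^t$ of $\sphere$ which fixes $Z$ pointwise, with $K^0=\id$.
Then $H^t\circ K^t$ fixes $\infty$, and its restriction to $\complex$ is the required
extension.
\end{proof}

\end{document}
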